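\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Counting large $D$ diagrams of every genus]{Counting large $D$
diagrams of every genus in Hermitian matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Carrozza, Ferrari, Tanasa and Valette for the
quartic model of $D$ traceless Hermitian matrices: the highest power of
$D$ in the genus $h$ free energy is $D^{1+h}$. The previous upper bound
was $D^{1+2h}$. Our proof counts back points on the faces and curves of
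a diagram. By removing trivial curves we show that the diagrams
attaining the bound, whatever their genus, are counted by a class of
planar maps. A reinsertion formula then gives the leading terms of all
genera at once, as one explicit algebraic function. We also prove the
upper bound for every interaction that pairs odd positions with even
ones, and we exhibit an interaction for which no bound exists in genus
one.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of G.\ 't Hooft~\cite{tHooft}, integrals over $N\times N$
matrices have served as generating functions of maps, the power of $N$
recording the genus. When there are $D$ matrices, permuted by rotations
of $\mathbb R^D$, each map also carries a system of closed curves, and
the power of $D$ records their number. F.\ Ferrari~\cite{Ferrari} found
a scaling of the couplings under which, for complex matrices, the terms
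of genus $h$ are of order at most $D^{1+h}$. Each genus may then be
expanded in $1/\sqrt D$. For the quartic interaction, the diagrams
attaining this bound were characterized recursively by D.\ Benedetti,
S.\ Carrozza, R.\ Toriumi and G.\ Valette~\cite{BCTV}.

Hermitian matrices, which are the ones occurring in gauge theory, turn
out to be harder. Ferrari's argument depends on coloring the faces with
two colors, and for Hermitian matrices such a coloring is guaranteed
only in genus zero. T.\ Azeyanagi, F.\ Ferrari, P.\ Gregori, L.\ Leduc
and G.\ Valette~\cite{AFGLV} established the planar bound, observed that
the power of $D$ is unbounded in higher genus, and pointed to traceless
matrices as the remedy. The same remedy is known to work for tensors of
rank three~\cite{BCGK}; see~\cite{Carrozza} for a survey.

Let $D^{1+\eta(h)}$ be the highest power of $D$ in genus $h$. S.\
Carrozza, F.\ Ferrari, A.\ Tanasa and G.\ Valette~\cite{CFTV}
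conjectured that $\eta(h)=h$ for a large class of Hermitian models. For
the basic one, with traceless matrices and the interaction
$\sum\tr(X_\mu X_\nu X_\mu X_\nu)$, they obtained $\eta(h)\le 2h$, and we
know of no later improvement. They reached the conjectured value for a
bipartite variant of this model and for the sextic wheel interaction.
Here we prove $\eta(h)=h$ for the quartic model and compute the
coefficient of $D^{1+h}$ for every $h$. Our method resembles the
one used by R.\ Cori and G.\ Hetyei~\cite{CH} to count partitions of
genus one. They read the genus from the back points of the cycles,
represent their objects by planar ones, and pass between reduced and
arbitrary objects by removing and reinserting trivial cycles. Each of
these steps has a counterpart below. We borrow their term ``back point'',
and Section~\ref{sec:red} follows their pattern of reduction and
reinsertion.

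The material is arranged as follows. Section~\ref{sec:grade} introduces
the model and expresses the missing power of $D$, called the grade, in
terms of back points. In Section~\ref{sec:bound} we deduce the
conjectured upper bound and identify the diagrams that attain it, which
we call tight. In Section~\ref{sec:planar} we remove trivial curves to
show that tight diagrams are equinumerous with the planar maps whose
series classes all have even size. It follows that the bound is attained
in every genus. Section~\ref{sec:red} contains a generating function
formula for planar maps with arbitrary weights on their series classes.
Two of its specializations are compared in Section~\ref{sec:all}, giving
the algebraic equation of Theorem~\ref{thm:gf}, from which we extract
coefficients in Section~\ref{sec:coeff}. Section~\ref{sec:other} treats
interactions of higher degree, and Section~\ref{sec:concl} lists some
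remaining questions. All series in this paper are formal.

\section{On the genus and the grade of a diagram}
\label{sec:grade}

\subsection{Maps, faces and curves}
Let $z(\beta)$ denote the number of cycles of a permutation $\beta$. By a
result of A.\ Jacques~\cite{Jacques}, if two permutations $\beta,\gamma$
of a set $H$ generate a group with $c$ orbits, then
\begin{equation}
\label{eq:jacques}
z(\beta)+z(\gamma)+z(\beta\gamma)\le |H|+2c .
\end{equation}
A {\em map} is a pair $(\sigma,\alpha)$ of permutations acting
transitively on a set of {\em legs}, where $\alpha$ is an involution
without fixed points. Its vertices, edges and faces are the cycles of
$\sigma$, $\alpha$ and $\sigma\alpha$. It is {\em rooted} if one leg is
distinguished. Rooted maps are counted up to isomorphism.

A {\em diagram} is a map whose vertices all have degree four. At each
vertex there are four {\em corners}, formed by consecutive legs, and two
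{\em passages}, formed by opposite legs. A face is a closed walk using
only corners. A {\em curve} is a closed walk using only passages, taken
without orientation. For a diagram $\Gamma$ we write $n$, $f$ and
$\varphi$ for the numbers of vertices, faces and curves. Its genus $h$ is
given by $f-n=2-2h$, and its {\em grade} is
\begin{equation}
\label{eq:grade}
\ell(\Gamma)=4+2n-f-2\varphi=2+2h+n-2\varphi .
\end{equation}
It is convenient to admit the {\em empty diagram}, a circle without
vertices, for which $f=2$, $\varphi=1$ and $\ell=0$. It is not included
in our generating functions.

A map is {\em separable} if its edges may be split into two nonempty
classes having only one vertex in common. In particular, a diagram with
a loop is separable. Note that a diagram has no bridge, since its degrees
are even.

\subsection{The matrix model}
Let $X_1,\ldots,X_D$ be centered Gaussian traceless Hermitian matrices of
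size $N$, with
\begin{equation}
\label{eq:cov}
\E\,(X_\mu)_{ab}(X_\nu)_{cd}
=\delta_{\mu\nu}\Bigl(\delta_{ad}\delta_{bc}-\frac1N\delta_{ab}\delta_{cd}\Bigr).
\end{equation}
The {\em free energy} is the formal power series in $\lambda$ given by
$$
F=\log\E\exp\Bigl(\frac{\lambda}{4N\sqrt D}
\sum_{\mu,\nu}\tr(X_\mu X_\nu X_\mu X_\nu)\Bigr).
$$
By Wick's formula,
$4\lambda\,\partial_\lambda F=\sum_\Gamma\lambda^{n}A(\Gamma)$, where
$\Gamma$ runs over the rooted diagrams and
\begin{equation}
\label{eq:amp}
A(\Gamma)=N^{-n}D^{\varphi-n/2}\sum_{J}(-1)^{|J|}N^{f(\Gamma\setminus J)-|J|}.
\end{equation}
Here $J$ is the set of edges on which the second term of~\eqref{eq:cov}
is chosen. The number $f(\Gamma\setminus J)$ counts the faces of all
components left after deleting $J$, an isolated vertex having one face.

Deleting an edge raises the number of faces by one if the edge has the
same face on both sides, and lowers it by one otherwise. Hence each term
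of~\eqref{eq:amp} has the form
\begin{equation}
\label{eq:term}
\pm N^{2-2(h+r)}D^{1+(h+r)-(\ell+2r)/2},
\end{equation}
where $h$ and $\ell$ are the genus and grade of $\Gamma$, and $r\ge0$ is
an integer. If $J\ne\emptyset$, then $r=0$ is possible only when some
edge of $\Gamma$ has the same face on both sides.

The grade can be arbitrarily negative. On the torus, draw one horizontal
curve crossed by $n$ vertical ones. This diagram has $h=1$ and
$\ell=2-n$.

\subsection{The grade and back points}
Choose two distinct {\em poles} $s_0,s_1$ in a diagram. Each pole is
either a vertex, or a new vertex of degree two placed on an edge. A pole
of degree two has two corners and one passage. We require the resulting
graph to have no loop.

\begin{definition}
An {\em ordering} of a subgraph containing the poles is a linear order of
its vertices in which $s_0$ comes first, $s_1$ comes last, and every
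other vertex has both an earlier and a later neighbor in the subgraph.
\end{definition}

These are the $st$-numberings of Lempel, Even and Cederbaum~\cite{LEC}.
Similar orientations were used by Mingo and Speicher~\cite{MS} to bound
sums of products of matrix entries. We need the following standard fact.

\begin{lemma}
\label{lem:order}
Suppose that, after the deletion of any one vertex, every remaining
component contains a pole. Then the diagram has an ordering, and every
ordering of a subgraph extends to the whole diagram. This applies to a
nonseparable diagram with any choice of poles.
\end{lemma}
\begin{proof}
A path from $s_0$ to $s_1$ has an ordering, so it suffices to prove the
statement on extensions. Let $v$ be a vertex outside an ordered subgraph.
By Menger's theorem, $v$ lies on a path that has two distinct ends in the
subgraph and is otherwise disjoint from it. Insert the inner vertices of
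this path, in their order along it, just after its earlier end. Repeat
until all vertices are ordered.
\end{proof}

Given an ordering, each leg leads {\em up} or {\em down}. A corner or
passage is a {\em peak} if both of its legs lead down, and a
{\em valley} if both lead up. Peaks and valleys alternate along a face or
a curve, and there is at least one of each. On each face and each curve
we select one highest peak, and we call the other peaks
{\em back points}. A vertex is {\em bent} if exactly two of its legs lead
up and these two are consecutive. The next lemma plays the role
of~\cite[Lemma~1.5]{CH}, which is itself a variant of a lemma of G.\
Chapuy~\cite{Chapuy}.

\begin{lemma}
\label{lem:back}
For any ordering of a diagram $\Gamma$, the grade $\ell(\Gamma)$ is the
number of bent vertices, plus the number of back points on faces, plus
twice the number of back points on curves.
\end{lemma}
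\begin{proof}
Give weight $1$ to each corner and weight $2$ to each passage. Let $\tau$
be the total weight of the peaks and valleys, and $\beta$ that of the
back points. Summing over faces and curves gives
$\tau=2(f+2\varphi+\beta)$.

Now sum over vertices. A vertex with one or three legs leading up
contributes two corners and one passage, of total weight $4$. A vertex
whose upward legs are two opposite ones contributes two passages, again
of weight $4$. A bent vertex contributes only two corners. A pole
contributes $8$ if it has degree four, and $4$ if it has degree two.
With $k$ bent vertices we obtain $\tau=4n+8-2k$. Comparing
with~\eqref{eq:grade} gives $\ell(\Gamma)=k+\beta$.
\end{proof}

\begin{definition}
A diagram is {\em tight} if it is nonseparable and has grade zero.
\end{definition}

\begin{corollary}
\label{cor:tight}
A nonseparable diagram has nonnegative grade. Moreover, for any vertex
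$w$ of a tight diagram:
\begin{enumerate}
\item no face and no curve passes through $w$ twice;
\item there are no two cycles that meet only in $w$ and each use two
consecutive legs of $w$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:order}
and~\ref{lem:back}. For (1), take $s_0=w$. A face or curve passing
through $w$ twice would have two valleys, hence a back point. For (2),
choose $s_0\neq w$ on the first cycle and $s_1\neq w$ on the second.
Order the first cycle from $s_0$ to $w$ along both of its arcs, and then
the second from $w$ to $s_1$. In any extension of this ordering $w$ is
bent.
\end{proof}

\section{Separable diagrams and the highest power of $D$}
\label{sec:bound}

Define the {\em degree} of an expression in $N$ and $D$ as its exponent
of growth when $D=N^2\to\infty$. Thus $N^{2-2h}D^{1+h-\ell/2}$ has degree
$4-\ell$. We normalize the amplitudes by setting
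$$
a(\Gamma)=\frac{A(\Gamma)}{(N^2-1)D},
$$
with $a=1$ for the empty diagram. As in~\cite{BCGK,CFTV}, tracelessness
is used through Schur's lemma.

\begin{lemma}
\label{lem:sep}
If $\Gamma$ is separable, then
$a(\Gamma)=a(\Gamma_0)a(\Gamma_1)a(\Gamma_2)$, where $\Gamma_1$ and
$\Gamma_2$ have fewer vertices than $\Gamma$, and $a(\Gamma_0)$ has
degree $-1$.
\end{lemma}
\begin{proof}
Let $w$ be the vertex common to the two classes of edges. Each class
contains an even number of legs of $w$, hence exactly two. Detach the
$i$th class from $w$ and join its two free ends, obtaining a possibly
empty diagram $\Gamma_i$. Let $\Gamma_0$ be the diagram with the single
vertex $w$ in which each class is replaced by a loop.

The $D$-tuples of traceless Hermitian matrices form an absolutely
irreducible representation of $SU(N)\times O(D)$, of dimension
$(N^2-1)D$. Summing over all indices inside the $i$th class gives an
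invariant tensor with two legs, which is therefore a multiple of the
covariance~\eqref{eq:cov}. Taking the trace shows that the multiple is
$a(\Gamma_i)$. This proves the product formula.

For independent matrices $X,Y$ distributed as $X_1$, we have
$$
\E\tr(XXYY)=\frac{(N^2-1)^2}{N},\qquad \E\tr(XYXY)=-\frac{N^2-1}{N}.
$$
If the loops of $\Gamma_0$ join consecutive legs, then $\varphi=1$ and
$a(\Gamma_0)=(1-N^{-2})/\sqrt D$. If they join opposite legs, then
$\varphi=2$ and $a(\Gamma_0)=-\sqrt D/N^2$. Both have degree $-1$.
\end{proof}

\begin{theorem}
\label{thm:bound}
There are power series $F_{h,\ell}(\lambda)$, independent of $N$ and $D$,
such that
$$
F=\sum_{h\ge0}\sum_{\ell\ge0}N^{2-2h}D^{1+h-\ell/2}F_{h,\ell}(\lambda).
$$
The coefficient of $\lambda^n$ in $4\lambda F_{h,0}'(\lambda)$ is the
number of rooted tight diagrams of genus $h$ with $n$ vertices.
\end{theorem}
\begin{proof}
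For a nonseparable diagram, \eqref{eq:term} and
Corollary~\ref{cor:tight} show that $A(\Gamma)$ has degree at most
$4-\ell(\Gamma)\le4$. By Lemma~\ref{lem:sep} and induction on $n$, it
follows that $A(\Gamma)$ has degree at most $3$ for every separable
diagram. All terms of~\eqref{eq:amp} contain the same power of $D$, so no
cancellation is caused by setting $D=N^2$. The degree bounds therefore
hold for each monomial of $A(\Gamma)$, which proves the first statement.

Monomials of degree $4$ can only come from tight diagrams. By
Corollary~\ref{cor:tight}(1), no edge of a tight diagram has the same
face on both sides. Hence its only term of degree $4$ is the one with
$J=\emptyset$, which is $N^{2-2h}D^{1+h}$.
\end{proof}

\section{Tight diagrams and planar maps}
\label{sec:planar}

\subsection{Shadows}
A {\em shadow} is a graph with all degrees four in which the legs at each
vertex are grouped into two passages. Let $\pi$ be the involution
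exchanging the legs of each passage, and $\alpha$ the one exchanging the
legs of each edge. The curves depend only on the shadow. Its
{\em curve graph} $L$ has one vertex for each curve, and one edge for
each vertex of the shadow, joining the curves of its two passages.

Consider a vertex with passages $\{1,3\}$ and $\{2,4\}$. We may complete
it in two different ways.

A {\em rotation} $\sigma$ chooses at each vertex one of the cycles
$(1,2,3,4)$ and $(1,4,3,2)$. It turns a connected shadow into a diagram.

A {\em smoothing} $\theta$ chooses at each vertex one of the involutions
$(1,2)(3,4)$ and $(1,4)(2,3)$. The triple $(\alpha,\pi,\theta)$ is the
usual description by flags of a map on a possibly nonorientable
surface~\cite[Chapter X]{TutteBook}. The vertices, edges and faces of
this map are the orbits of $\langle\alpha,\pi\rangle$,
$\langle\pi,\theta\rangle$ and $\langle\alpha,\theta\rangle$. Its
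underlying graph is $L$. We write $f^*$ for its number of faces, with
$f^*=1$ for a circle without vertices.

For a shadow with $c$ components we put
\begin{equation}
\label{eq:le}
\ell(\sigma)=4c+2n-f-2\varphi,\qquad
\varepsilon(\theta)=2c+n-f^*-\varphi .
\end{equation}
Both are sums over the components. By Euler's formula
$\varepsilon(\theta)\ge0$, with equality exactly when each component is
drawn on a sphere. In that case we call $\theta$ {\em planar}.

Two edges of a connected bridgeless graph are {\em in series} if they lie
on exactly the same cycles. For distinct edges this is equivalent to
saying that they form a cut. The equivalence classes are the
{\em series classes}.

\begin{definition}
A connected graph is {\em balanced} if it has no bridge and each of its
series classes has an even number of edges.
\end{definition}

\subsection{Trivial curves}
\begin{definition}
A curve is {\em trivial} if it consists of two edges joining two distinct
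vertices.
\end{definition}

A trivial curve is thus a vertex of degree two in $L$ that carries no
loop. We write $\partial X$ for the set of edges leaving a vertex set
$X$.

\begin{lemma}
\label{lem:trivial}
Suppose that a connected shadow with at least one vertex has a tight
rotation, or that its curve graph $L$ is balanced. Then $L$ has no bridge
and the shadow has a trivial curve.
\end{lemma}
\begin{proof}
We first show that $L$ has no bridge and that each of its edges lies in a
cut of size two. This is clear if $L$ is balanced, so let $\Gamma$ be a
tight diagram with the given shadow. A bridge of $L$ would split the
curves into two classes meeting in a single vertex, and $\Gamma$ would be
separable.

Let $w$ be a vertex of $\Gamma$, with legs $1,2,3,4$ in cyclic order. Let
$P$ be the set of vertices reached by the legs $1,3$, and $Q$ the set
reached by the legs $2,4$. Two disjoint paths from $P$ to $Q$ in
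$\Gamma-w$ would contradict Corollary~\ref{cor:tight}(2). By Menger's
theorem, one vertex $w'$ meets all such paths. The edges of $\Gamma$ thus
split into a class containing the legs $1,3$ and a class containing the
legs $2,4$, with no common vertex other than $w$ and $w'$.

Each class contains an even number of legs of $w'$, and this number is
two because $\Gamma$ is nonseparable. Suppose that these two legs are
consecutive. Then the two passages of $w'$ are the only places where a
curve moves from one class to the other. They must belong to the same
curve, contrary to Corollary~\ref{cor:tight}(1). So the two legs are
opposite, every curve stays in one class, and $\{w,w'\}$ is a cut of $L$.

Now let $X$ be a minimal vertex set of $L$ with $|\partial X|=2$. Its
complement is connected, since $L$ has no bridge. Suppose that an edge
$e$ has both ends in $X$, and choose $Y$ with $e\in\partial Y$ and
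$|\partial Y|=2$. If $k$ edges of $\partial Y$ lie inside $X$, then by
minimality
$$
6\le|\partial(X\cap Y)|+|\partial(X\setminus Y)|=2+2k .
$$
Hence $k=2$, and the complement of $X$ lies entirely on one side of the
cut $\partial Y$. The other side is a proper subset of $X$, which
contradicts minimality. Thus $X$ contains no edge, and so it consists of
one vertex of degree two.
\end{proof}

Let $\Lambda$ be a trivial curve through the vertices $u$ and $v$ of a
connected shadow. Let $i,j$ be the other two legs of $u$, and $i',j'$
those of $v$. To {\em remove} $\Lambda$, delete its edges together with
$u$ and $v$, and perform one of two {\em joinings}: either $i$ to $i'$
and $j$ to $j'$, or $i$ to $j'$ and $j$ to $i'$. We call the two places
where legs were joined the {\em seams}. Every component of the new shadow
contains a seam, and some components may be circles without vertices.
This operation is the Hermitian analogue of the dipole contraction used
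in~\cite{BCTV}.

\begin{lemma}
\label{lem:remove}
Each choice of rotations at $u$ and $v$ determines a joining that leaves
$f$ unchanged, and each joining arises from two of the four choices. The
same holds for smoothings and $f^*$. If primes refer to the new shadow,
then
$$
\ell(\sigma)=\ell(\sigma')+2\rho,\qquad
\varepsilon(\theta)=\varepsilon(\theta')+\rho,
$$
where $\rho\ge0$ depends only on the joining. We have $\rho=0$ exactly
when the joining merges two different curves or disconnects the shadow.
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the edges of $\Lambda$. Suppose that the rotations are
$(e_1,i,e_2,j)$ at $u$ and $(e_1,j',e_2,i')$ at $v$. The face on one side
of $i$ continues along $e_1$ to $i'$, and the face on the other side
continues along $e_2$ to $i'$. In the same way both sides of $j$ lead to
$j'$. So the first joining preserves the faces. Reversing one of the two
rotations produces the other joining.

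A smoothing pairs $e_1$ with one of $i,j$ and with one of $i',j'$, and
pairs $e_2$ with the remaining legs. Following $e_1$ and $e_2$ gives a
joining that preserves $f^*$. Changing the smoothing at one vertex again
produces the other joining.

Write $\varphi'=\varphi-1+\delta$. If the passages $\{i,j\}$ and
$\{i',j'\}$ lie on different curves, these merge and $\delta=-1$.
Otherwise $\delta=1$ or $\delta=0$, according to whether their common
curve is split or not. Since $n'=n-2$, equation~\eqref{eq:le} gives both
formulas, with $\rho=3-2c'+\delta$. If $c'=1$ then $\rho=1+\delta$. If
$c'=2$, the seams lie on different curves, so $\delta=1$ and $\rho=0$.
\end{proof}

We call a joining {\em proper} if $\rho=0$.

\begin{lemma}
\label{lem:closed}
Let $\Lambda$ be a trivial curve of a connected shadow whose curve graph
$L$ has no bridge.
\begin{enumerate}
\item A rotation is tight if and only if the joining it determines is
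proper and all resulting components are tight.
\item For a proper joining, $L$ is balanced if and only if the curve
graphs of all resulting components are balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Gamma$ be the diagram and $\Gamma'$ the result of the removal.
Assume first that $\Gamma$ is tight. We use the following observation: if
the edges of a component of $\Gamma'$ split into two nonempty classes
with only one common vertex, then each class contains a seam. Indeed, a
class without a seam would show that $\Gamma$ is separable.

If $\Gamma'$ has two components, then the joining is proper and each
component has only one seam. Both are therefore nonseparable. Their
grades are nonnegative and add up to zero, so both are tight.

If $\Gamma'$ is connected, place poles of degree two at the seams. By the
observation, no loop remains and Lemma~\ref{lem:order} applies. From
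Lemma~\ref{lem:back} and $0=\ell(\Gamma')+2\rho$ we see that $\rho=0$,
that $\ell(\Gamma')=0$, and that the ordering has no bent vertex. Suppose
that $\Gamma'$ splits at a vertex $w$, so that each class contains one
pole. Since $\rho=0$, the two poles lie on the same curve, which must
change class at $w$. Hence the two legs of $w$ in each class are
consecutive. Every vertex lies on an increasing path from $s_0$ to $s_1$,
and every such path passes through $w$. So the legs of $w$ in the class
of $s_0$ lead down and the other two lead up. Thus $w$ is bent, a
contradiction. It follows that $\Gamma'$ is tight.

Conversely, if the joining is proper and the components are tight, then
$\ell(\Gamma)=0$. Suppose that $\Gamma$ splits at a vertex $w$. The curve
$\Lambda$ lies in one class. If $w$ is $u$ or $v$, then the classes
consist of whole curves and $w$ is a bridge of $L$. Otherwise the class
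not containing $\Lambda$ is unaffected by the removal, and a component of
$\Gamma'$ splits at $w$. Both cases are excluded.

(2) The edges $u$ and $v$ of $L$ are in series. If the joining merges two
curves, the new curve graph is obtained by contracting $u$ and $v$. Its
cuts are the cuts of $L$ avoiding $u$ and $v$, so the only change in the
series classes is that one of them loses two edges. If the joining
disconnects the shadow, then $L$ consists of the two new curve graphs and
the cycle $\{u,v\}$, glued at one vertex. Its series classes are those of
the two graphs, together with $\{u,v\}$.
\end{proof}

We can now compare rotations with smoothings.

\begin{theorem}
\label{thm:planar}
The number of rooted tight diagrams of genus $h$ with $n$ vertices is
zero if $n$ is odd. For $n=2m$, it equals the number of rooted balanced
planar maps with $2m$ edges and $m+h+1$ vertices.
\end{theorem}
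\begin{proof}
For a connected shadow $\mathcal S$, let $p(\mathcal S)$ be the number of
its tight rotations. Let $p^*(\mathcal S)$ be the number of its planar
smoothings if its curve graph is balanced, and zero otherwise. We show
$p=p^*$ by induction on $n$.

For the circle both numbers are $1$. For $n\ge1$, if the curve graph has
a bridge or there is no trivial curve, both vanish by
Lemma~\ref{lem:trivial}. In the remaining case we fix a trivial curve.
Lemmas~\ref{lem:remove} and~\ref{lem:closed} give
$$
p(\mathcal S)=2\sum_{\text{proper joinings}}\ \
\prod_{\text{components }\mathcal S'}p(\mathcal S'),
$$
and the same recurrence for $p^*$. This completes the induction.

Now sum over all connected shadows with $\varphi$ curves on the set of
legs $\{1,\ldots,4n\}$, and divide by $(4n-1)!$. The numbers $p$ give the
number of rooted tight diagrams with $n$ vertices and $\varphi$ curves.
The numbers $p^*$ give the number of balanced planar maps with $n$ edges
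and $\varphi$ vertices, rooted at a flag. A flag selects an orientation
of the sphere and a leg, so these are rooted planar maps in the usual
sense. Finally, by~\eqref{eq:grade}, a tight diagram satisfies
$\varphi=1+h+n/2$.
\end{proof}

The cycle of length $2h+2$ is balanced, so $F_{h,0}\ne0$ for every $h$.
Together with Theorem~\ref{thm:bound}, this proves the conjecture.

\begin{corollary}
\label{cor:eta}
For the quartic model of traceless Hermitian matrices, $\eta(h)=h$ for
all $h\ge0$.
\end{corollary}

\section{Reducing planar maps and reinserting series classes}
\label{sec:red}

In this section all maps are rooted, planar and bridgeless, and have at
least one edge. The root leg orients the root edge.

\begin{definition}
A map is a {\em bead} if its root edge forms a series class by itself. It
is {\em reduced} if every edge does.
\end{definition}

To {\em insert} a map into an oriented edge $e$ of another map, cut both
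$e$ and the root edge of the inserted map in the middle, and reconnect
the four halves so that the orientations agree. The result is again
planar and bridgeless. If the series class of that root edge had $j-1$
elements and $e$ formed a class by itself, they are replaced by one class
of $j$ elements. The other classes do not change. We orient the edges of
each reduced map by some fixed rule.

\begin{lemma}
\label{lem:unique}
Every bead arises in exactly one way from a reduced map by inserting maps
into some of its non-root edges, and every such insertion yields a bead.
\end{lemma}
\begin{proof}
Call a vertex set $X$ {\em removable} if it avoids the root vertex and
$|\partial X|=2$. A map is reduced exactly when it has no removable set.
Every nonempty proper vertex set is left by at least two edges, and
$$
|\partial(X\cup X')|+|\partial(X\cap X')|\le|\partial X|+|\partial X'| .
$$
So the union of two intersecting removable sets is removable. A direct
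count shows the same for two disjoint removable sets joined by an edge.
The maximal removable sets are therefore disjoint and not adjacent.

In a bead, replace each maximal removable set, together with the two
edges leaving it, by a single edge. The root edge is not affected, as it
lies in no cut of size two. Each cut of the new map lifts to a cut of the
same size in the bead, so the new map is bridgeless and reduced. Joining
the two edges leaving a removed set gives the map that has to be inserted
to restore it.

Conversely, insert maps into non-root edges of a reduced map. A removable
set of the result cannot contain an original vertex, since its original
vertices would be left by at most two edges in the reduced map. Being
connected, it lies within one inserted map. So the result is a bead whose
maximal removable sets are exactly the inserted maps.
\end{proof}

Let $c_1,c_2,\ldots$ be indeterminates. A map with $v$ vertices receives
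the weight $t^v$, multiplied by one factor $c_j$ for each series class of
size $j$. Let $\Psi(z)$ be the sum of $t^vz^{e-1}$ over the reduced maps,
where $e$ is the number of edges. The following formula is our analogue
of the reinsertion formula in~\cite[Section~5]{CH}.

\begin{theorem}
\label{thm:reinsert}
The total weight of all maps is $zY$, where
$$
Y=\Psi(z)\quad\text{and}\quad z=\sum_{j\ge1}c_jY^{j-1}.
$$
\end{theorem}
\begin{proof}
Let $Y$ be the total weight of the beads, omitting the factor $c_1$ of
the root edge. Consider a map whose root edge lies in a series class of
size $j$. The edges of this class all border the same two faces. Deleting
them leaves $j$ bridgeless components, met in a definite order when we
follow a cycle through the root edge. Closing each component by a new
root edge gives a sequence of $j$ beads, from which the map can be
recovered. The other series classes are not changed. Hence the total
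weight of all maps is $\sum_jc_jY^j=zY$.

By Lemma~\ref{lem:unique}, a bead is a reduced map in which each non-root
edge is either left alone or receives an inserted map. The first option
has weight $c_1$. An inserted map made of $j-1$ beads contributes
$c_jY^{j-1}$. Thus each non-root edge contributes $z$, and $Y=\Psi(z)$.
\end{proof}

\section{Counting all tight diagrams}
\label{sec:all}

Let $T_{m,h}$ be the number of rooted tight diagrams of genus $h$ with
$2m$ vertices, and put
$$
T(x,t)=\sum_{h\ge0}T_h(x)t^h=\sum_{m\ge1}\sum_{h\ge0}T_{m,h}x^mt^h .
$$
By Theorem~\ref{thm:bound} we have
$4\lambda F_{h,0}'(\lambda)=T_h(\lambda^2)$. Equivalently,
$T(\lambda^2,t)$ is the coefficientwise limit of
$4\lambda\,\partial_\lambda F/(N^2D)$ as $N\to\infty$ with $D/N^2\to t$.

We use the following result of W.\ G.\ Brown and W.\ T.\
Tutte~\cite{BT}. For $i,j\ge1$, the number of rooted nonseparable planar
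maps with $i+1$ faces and $j+1$ vertices is
$$
B_{ij}=\frac{(2i+j-2)!\,(2j+i-2)!}{i!\,j!\,(2i-1)!\,(2j-1)!},
$$
and $\sum B_{ij}\xi^i\zeta^j=pq(1-p-q)$, where $\xi=p(1-q)^2$ and
$\zeta=q(1-p)^2$. The only other nonseparable planar maps with an edge
are the loop and the bridge. Omitting the bridge, we set
\begin{equation}
\label{eq:K}
K(w)=w+\sum_{i,j\ge1}B_{ij}w^{i+j}t^j ,
\end{equation}
so that $w$ marks the edges and $t$ marks the non-root vertices.

\begin{theorem}
\label{thm:gf}
We have $T(x,t)=K(w)$, where $w=x+O(x^2)$ is the power series determined
by
\begin{equation}
\label{eq:main}
x=\frac{w^2\bigl(1+tK(w)\bigr)}{K(w)\bigl(1+K(w)\bigr)^4}.
\end{equation}
In particular $T$ is algebraic. It satisfies $T=p(1-q-pq)$, where
$w=p(1-q)^2$ and $tw=q(1-p)^2$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:reinsert} twice. First take $c_j=b^j$. The
total weight is then $tU(b)$, where $U$ counts all rooted bridgeless
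planar maps by edges and non-root vertices, and
\begin{equation}
\label{eq:allmaps}
Y=\Psi(z),\qquad z=\frac{b}{1-bY},\qquad tU(b)=\frac{bY}{1-bY}.
\end{equation}
For any series $b$ without constant term, the first two equations
determine $Y$ and $z$ uniquely.

Next take $c_j=y^j$ for even $j$, and $c_j=0$ for odd $j$. By
Theorem~\ref{thm:planar} the total weight is now $tT(x,t)$ with $x=ty^2$,
and
$$
Y=\Psi(z),\qquad z=\frac{y^2Y}{1-y^2Y^2},\qquad tT=zY .
$$
These are the equations~\eqref{eq:allmaps} for $b=y^2Y$. Hence $T=U(b)$
for this value of $b$. Moreover $bY=tT/(1+tT)$, so
\begin{equation}
\label{eq:b}
b^2=y^2\cdot bY=\frac{xT}{1+tT}.
\end{equation}

By Tutte's decomposition~\cite{Tutte}, a rooted planar map consists of
the nonseparable block containing its root edge, with a rooted planar
map, possibly a single vertex, placed in each corner. A block with $e$
edges has $2e$ corners. The whole map is bridgeless exactly when the
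block is not a bridge and the maps in the corners are bridgeless. Thus
$U=K\bigl(b(1+U)^2\bigr)$. Putting $w=b(1+T)^2$ gives $T=K(w)$, and
\eqref{eq:b} becomes~\eqref{eq:main}. The last statement follows by
substituting $\xi=w$ and $\zeta=tw$ in the formula of Brown and Tutte.
\end{proof}

\section{Extracting the coefficients in a given genus}
\label{sec:coeff}

Lagrange inversion, applied to~\eqref{eq:main}, gives all genera at once:
$$
\sum_{h\ge0}T_{m,h}t^h=\frac1m[w^{m-1}]\,K'(w)
\left(\frac{K(w)(1+K(w))^4}{w\,(1+tK(w))}\right)^m .
$$
The first terms are
$$
T(x,t)=x+(4+t)x^2+(22+14t+t^2)x^3+\cdots .
$$
For a fixed genus it is better to use the series $u=u(x)$ defined by
$u=x(1+u)^4$.

\begin{theorem}
\label{thm:genus}
Every $T_h(x)$ is a rational function of $u$. We have $T_0=u$ and
$$
T_1=\frac{u^2(1+u)^2}{(1-u)(1-3u)}.
$$
Consequently
$$
T_{m,0}=\frac1{3m+1}\binom{4m}{m}\quad\text{and}\quad
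T_{m,1}=\sum_{j=0}^{m-2}\binom{4m+1}{j}.
$$
\end{theorem}
\begin{proof}
Iterating $p=w/(1-q)^2$ and $q=tw/(1-p)^2$ shows that each coefficient of
$K$, as a series in $t$, is rational in $w$. In particular
$K=w+tw^2/(1-w)+O(t^2)$. Substitute $x=u/(1+u)^4$ in~\eqref{eq:main}. At
$t=0$ the equation has the simple root $w=u$. By the implicit function
theorem, the coefficients of $w$ and $T$ as series in $t$ are rational in
$u$, and $T_0=u$.

Write $w=u+tw_1+O(t^2)$, so that $T_1=w_1+u^2/(1-u)$. The logarithmic
derivative of~\eqref{eq:main} with respect to $t$, at $t=0$, gives
$$
\frac{2w_1}{u}+u-\frac{T_1}{u}-\frac{4T_1}{1+u}=0 .
$$
Eliminating $w_1$ yields the formula for $T_1$. Finally, Lagrange
inversion gives $[x^m]H(u)=[u^m]H(u)(1+u)^{4m-1}(1-3u)$ for any power
series $H$. Taking $H=T_0$ and $H=T_1$ gives the stated numbers.
\end{proof}

\begin{remark}
The series $T_0$ is the known count of melonic diagrams. The value
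$T_{3,1}=14$ may be checked against Theorem~\ref{thm:planar}. There are
two balanced planar maps with six edges and five vertices. One is
$K_{2,3}$, which has $2$ rootings. The other consists of a $2$-cycle and
a $4$-cycle sharing a vertex, and has $12$ rootings.
\end{remark}

\section{Interactions of higher degree}
\label{sec:other}

Let $\pi$ be an involution without fixed points on $\{1,\ldots,2k\}$. Let
$I_\pi$ be the sum of $\tr(X_{\mu_1}\cdots X_{\mu_{2k}})$ over all indices
satisfying $\mu_i=\mu_{\pi(i)}$. Let $z_0$ and $z_1$ be the numbers of
alternating cycles that $\pi$ forms with the matchings
$(1,2)(3,4)\cdots$ and $(2,3)\cdots(2k,1)$. In the scaling
of~\cite{Ferrari,AFGLV}, the interaction enters the exponent as
$$
\lambda_\pi N^{1-k}D^{1-k+g(\pi)}I_\pi,\qquad
\text{where}\quad 2g(\pi)=k+1-z_0-z_1 .
$$
Our quartic interaction has $g=1/2$. Wick's formula now produces maps
each of whose vertices carries a pairing, and the curves follow these
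pairings. Formula~\eqref{eq:amp} remains valid with the obvious change of
the vertex weights.

Suppose that $\pi$ joins odd numbers to even ones, and let
$\sigma=(1,2,\ldots,2k)$. Then $\sigma\pi$ preserves parity and has
$z_0+z_1$ cycles. So $g(\pi)$ is precisely the genus of the partition
$\pi$ in the sense of~\cite{CH}. The wheel interaction treated
in~\cite{CFTV} is the case $\pi=(1,4)(2,5)(3,6)$.

\begin{theorem}
\label{thm:bip}
For any collection of interactions whose pairings join odd positions to
even ones, we have $\eta(h)\le h$ for all $h$. This holds for Hermitian
matrices with or without the condition of zero trace.
\end{theorem}
\begin{proof}
Consider a map $(\sigma,\alpha)$ with $n$ vertices and $e$ edges, and let
$\pi$ now denote the product of the pairings at its vertices. Then
$f=z(\sigma\alpha)$ and $2\varphi=z(\alpha\pi)$. Put $Z=z(\sigma\pi)$, so
that $\sum_v2g(\pi_v)=e+n-Z$. The term with $J=\emptyset$ has degree
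$$
f+2\varphi+3(n-e)+(e+n-Z)=f+2\varphi+4n-2e-Z,
$$
and the other terms have no larger degree. We must show that this number
is at most $4$. By~\eqref{eq:jacques} we have $f+2\varphi+Z\le2e+2c$,
where $c$ is the number of orbits of the group generated by $\sigma\pi$
and $\alpha\pi$. It therefore suffices to prove $c\le Z-2(n-1)$.

List the vertices so that each vertex $v$ but the first has a leg $i$
with $j=\alpha(i)$ at an earlier vertex. The permutation $\alpha\pi$
sends $\pi(i)$ to $j$ and $\pi(j)$ to $i$. Thus the orbits of $i$ and of
$\pi(i)$ both meet an earlier vertex. These two legs have opposite
parities, so they lie in different cycles of $\sigma\pi$. Hence the
number of orbits that first appear at $v$ is at most the number of cycles
of $\sigma\pi$ at $v$, minus two. Summing over $v$ gives the claim.
\end{proof}

Some restriction on the interaction is necessary, even for traceless
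matrices.

\begin{proposition}
\label{prop:counter}
For traceless matrices and the interaction
$$
\sum_{a,b,c,d,e,f}\tr(X_aX_bX_c\,X_dX_eX_f\,X_cX_bX_a\,X_fX_eX_d),
$$
the coefficient of $\lambda^nN^0D^{3+n/2}$ in the free energy is positive
for every $n\ge2$. Hence $\eta(1)=\infty$.
\end{proposition}
\begin{proof}
Here $k=6$ and $z_0=z_1=1$. So a map with $n$ vertices carries the power
$D^{\varphi-5n/2}$, and only maps of genus at most one contribute to the
coefficient of $N^0$.

For a planar map the exponent of $D$ is at most $1$, by the following
argument of~\cite{Ferrari,AFGLV}. Color the faces properly in black and
white. The edges, the pairings and the black corners give three
involutions of the $12n$ legs. They define a connected closed surface,
whose Euler characteristic is
$f_{\rm black}+\varphi+n-6n\le2$. Adding the same inequality for white
and using $f=2+5n$ gives $\varphi-5n/2\le1$.

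Now consider a map of genus one. Let $J_0$ be the set of its edges having
the same face on both sides. Its coefficient of $N^0$ is the sum of
$(-1)^{|J|}$ over the sets $J$ with $f(\Gamma\setminus J)=f+|J|$. These
are the subsets of $J_0$ in which no two edges alternate along the
boundary of a face. If no two edges of $J_0$ alternate, the sum is $1$ or
$0$, according to whether $J_0$ is empty or not. If two of them do
alternate, cutting both leaves a connected planar map with four free legs
in one face. Joining these legs without a crossing gives a planar map and
changes $\varphi$ by at most one. The exponent of $D$ is then at most
$2$. So all contributions to the coefficient in question are nonnegative.

Finally, place $n$ vertices in a row around a torus. Draw three parallel
horizontal curves through all of them, and three parallel vertical curves
through each of them. This map has the prescribed pairing at each vertex,
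and it has $\varphi=3n+3$ and $J_0=\emptyset$. Its contribution to the
coefficient is positive.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Theorem~\ref{thm:planar} shows that, when $D$ is proportional to $N^2$,
the leading diagrams of all genera are governed by planar maps. Planar
maps also appear for complex matrices in~\cite{BCTV}, as the dominant
schemes of a further scaling limit. Our proof matches two recurrences,
one shadow at a time. It would be interesting to have a canonical
bijection between tight rotations and planar smoothings.

Lemma~\ref{lem:back} shows that a nonseparable diagram of grade $\ell$
has at most $\ell$ back points and bent vertices in any ordering. This
suggests that $\sum_hF_{h,\ell}(\lambda)t^h$ might be computable for
$\ell>0$ as well, from planar maps with a bounded number of defects. We
have not proved this.

Corollary~\ref{cor:eta} and Theorem~\ref{thm:bip} give pairings for which
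the conjectured bound holds, and Proposition~\ref{prop:counter} gives one
for which there is no bound at all. We do not have a characterization of
the pairings of the first kind. Nor do we know whether some pairing has
$\eta(h)$ finite for every $h$, but larger than $h$ for some $h$.

\end{document}
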